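\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SP}{\mathcal{S}}

\begin{document}

\title[The Specification Property in the $C^r$ Topology]{The Specification Property for Flows in the $C^r$ Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37C10, 37D20; Secondary: 37C20, 37D30}
\keywords{Specification Property; Anosov Flows; Time Changes}

\begin{abstract}
A flow which has the weak specification property $C^1$-robustly, or which is $C^1$-generic and has this property, is known to be Anosov. We prove both statements in every $C^r$ topology, $2\le r\le\infty$, for expansive partially hyperbolic flows whose center splits into oriented one-dimensional bundles. Expansiveness can be replaced by an open condition. The only perturbation we use is a time change: a non-hyperbolic center bundle cannot survive specification for two suitable parametrizations of the same orbits. We also show that a non-trivial set with weak specification cannot contain a hyperbolic singularity with a one-dimensional invariant manifold.
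\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in differentiable dynamics is to recognize hyperbolicity from the behavior of the orbits alone. One assumes that a topological property persists under perturbation, or holds for a generic system, and tries to recover a structure on the tangent bundle. Doering's theorem on robustly transitive three-dimensional flows \cite{Do} and the solution of the stability conjecture \cite{Ma,Ha} are of this kind. They concern the $C^1$ topology, because they rest on Franks' lemma and on the closing and connecting lemmas. For $r\ge2$ much less is known, and we refer to \cite{Pu} for the difficulties. The main positive results are due to Pujals and Sambarino \cite{PS} and, for flows, to Arroyo and Rodriguez Hertz \cite{ARH}. They use distortion estimates to control the \emph{extremal} one-dimensional bundles of a dominated splitting, and they do not apply to a bundle lying between two others.

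Bowen's specification property \cite{Bo} is a natural test for this program. Together with expansiveness, it is what one needs to prove the uniqueness of equilibrium states for a flow \cite{Fr}. Sakai, Sumi and Yamamoto \cite{SSY} proved that $C^1$-robust specification forces a diffeomorphism to be Anosov. Arbieto, Senos and Sodero \cite{ASS} proved the robust and the generic statement for flows, and Bessa, Lee and Wen \cite{BLW} treated conservative systems. Sumi, Varandas and Yamamoto \cite{SVY1,SVY2} found an obstruction that needs no perturbation. It applies to partially hyperbolic systems having two periodic orbits with different indices. It does not see a center direction that contracts topologically but not uniformly, and this is the case in which the $C^1$ arguments need their perturbation lemmas.

In this paper we settle that case for flows, in every $C^r$ topology. We prove that an expansive partially hyperbolic flow, whose center splits into oriented line bundles, is Anosov if it has the weak specification property $C^r$-robustly, or if it is $C^r$-generic and has this property. To our knowledge these are the first results for $r\ge2$ in which specification gives the hyperbolicity of a non-extremal bundle. Splittings with one-dimensional center bundles are the typical ones away from homoclinic tangencies; see \cite{CSY} for diffeomorphisms. Expansiveness alone does not make them hyperbolic, as the suspensions of the almost Anosov maps of \cite{HY} show. See \cite{SV} for the topological dynamics of expansive diffeomorphisms with one-dimensional center.

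The proof uses that specification for a flow allows no reparametrization. We first show that it makes each center bundle Lyapunov stable in one direction of time. The dimension count behind this step develops the idea of \cite{SVY1,SVY2}. We then show that two orbits joined by a stable center arc run at the same pace, up to a bounded lag. A time change modifies this lag by the integral of an exact $2$-form over the strip between the two orbits. By Sullivan's duality \cite{Su}, the form can be chosen positive on the strip. So if both flows have specification, the strip has finite area, and the argument of Denjoy and Schwartz \cite{Sc} turns finite area into uniform contraction. No orbit is ever moved, and for this reason the topology of the perturbation is irrelevant.

We also return to the question, asked in \cite{ASS}, of which geometrical Lorenz attractors have the weak specification property. By \cite{SVY2} none does. We give a short argument that covers every hyperbolic singularity in dimension three, with no assumption on the rest of the set.

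We do not prove the $C^r$ versions of the theorems of \cite{ASS} for all flows. We need a dominated splitting and an orientation, and we need either expansiveness or an open condition that replaces it. The general case remains open.

\begin{question}
Let $r\ge2$. Is every flow that has the weak specification property $C^r$-robustly an Anosov flow?
\end{question}

Section 2 contains the definitions and the statements. Section 3 describes the dynamics near an orbit, and Section 4 draws the consequences of specification. The main theorem is proved in Section 5. Singularities are treated in Section 6, and the robust and generic results in Section 7. Section 8 contains some comments.

\section{Statement of the Results}

Let $M$ be a closed connected Riemannian manifold and let $\XX^r(M)$ be the space of $C^r$ vector fields. The flow of $X$ is denoted by $X_t$. We say that $z$ \emph{$\eps$-shadows} $y$ if $d(X_t(z),X_t(y))\le\eps$ for all $t\ge0$.

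\begin{definition}
A compact invariant set $\Lambda$ has the \emph{weak specification property} if for every $\eps>0$ there is $K\ge1$ such that, for all $K'\ge K$ and $x,y\in\Lambda$, some $z\in\Lambda$ satisfies
\[
d(X_{-t}(z),X_{-t}(x))\le\eps\ \text{ for all }t\ge0,\qquad X_{K'}(z)\ \ \eps\text{-shadows } y.
\]
The vector field $X$ has this property if $M$ has it. It has the property \emph{$C^r$-robustly} if all vector fields in a $C^r$-neighborhood of $X$ have it.
\end{definition}

By compactness, this is equivalent to the definition with two finite pieces of orbit used in \cite{ASS}. It is invariant under $X\mapsto cX$ for every constant $c\neq0$.

A \emph{time change} of $X$ is a vector field $X/\rho$, where $\rho$ is a positive function. It has the same orbits as $X$, and it runs along a piece of $X$-orbit in time $\int\rho\,dt$. Expansiveness is meant in the sense of Bowen and Walters \cite{BW}.

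Suppose that $X$ has no singularities. Let $N=X^\perp$, and let $\psi_t$ be the linear Poincar\'e flow, that is, $DX_t$ followed by the orthogonal projection onto $N$. Write $m(A)=\|A^{-1}\|^{-1}$. An invariant splitting of $N$ is \emph{dominated} if, for any two consecutive terms $G$ and $G'$, the quotient $\|\psi_t|G_x\|/m(\psi_t|G'_x)$ tends to zero exponentially, uniformly in $x$. If $N$ is the sum of a uniformly contracted and a uniformly expanded invariant bundle, then $X$ is Anosov \cite{Do}.

\begin{definition}
A \emph{center bundle} is a line bundle $E^c$ which belongs to a dominated splitting $N=E\oplus E^c\oplus F$. Nothing else is assumed about $E$ and $F$, and they may be zero. We call $E^c$ \emph{hyperbolic} if it is uniformly contracted or uniformly expanded.

If $E^c$ is oriented, let $e$ be its positive unit section. A \emph{center cycle} is a nonzero finite positive measure $\mu$ such that $\int d\omega(X,e)\,d\mu=0$ for every $C^1$ one-form $\omega$.
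\end{definition}

A center cycle is a foliation cycle, in the sense of \cite{Su}, for the plane field $\R X\oplus E^c$. A closed surface tangent to this plane field gives an example.

\begin{definition}
A center bundle is \emph{admissible} if it is oriented and at least one of the following holds:
\begin{enumerate}
\item[(a)] the flow is expansive;
\item[(b)] the flow has a hyperbolic periodic orbit and the bundle has no center cycle.
\end{enumerate}
A vector field is \emph{admissible} if it has no singularities and there is a dominated splitting
\[
N=E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u,
\]
with $E^s$ uniformly contracted, $E^u$ uniformly expanded, and each $E_j$ an admissible center bundle.
\end{definition}

All these notions are invariant under time changes. Condition (b) is $C^1$-open, by Lemma \ref{l.sullivan} below. Our main theorem is the following.

\begin{theorem}\label{t.main}
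Let $X$ be a $C^2$ vector field with an admissible center bundle which is not hyperbolic. There is a nonempty open cone $\TT\subset C^1(M)$ with the following property. If $\rho,\rho'$ are positive $C^2$ functions and $\rho'-\rho\in\TT\cup(-\TT)$, then $X/\rho$ and $X/\rho'$ do not both have the weak specification property.
\end{theorem}

It has these consequences, for every $2\le r\le\infty$.

\begin{theorem}\label{t.robust}
If $X\in\XX^r(M)$ has the weak specification property $C^r$-robustly, then $X$ has no singularities and all its admissible center bundles are hyperbolic. In particular, if $X$ is admissible, it generates a topologically mixing Anosov flow.
\end{theorem}

\begin{theorem}\label{t.generic}
There is a residual subset $\SR$ of $\XX^r(M)$ such that the conclusions of Theorem \ref{t.robust} hold for every $X\in\SR$ with the weak specification property.
\end{theorem}

\begin{corollary}\label{c.char}
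An admissible $X\in\XX^r(M)$ generates a transitive Anosov flow if and only if $X/\rho$ has the weak specification property for a non-meagre set of positive functions $\rho\in C^r(M)$.
\end{corollary}

The next two results concern a single $C^1$ vector field. A center bundle is \emph{forward stable} if short arcs tangent to it stay short when they are carried forward along the orbits. The precise definition is in Section 3.

\begin{theorem}\label{t.stable}
If a nonsingular $C^1$ vector field has the weak specification property, then each of its center bundles is forward stable or backward stable.
\end{theorem}

\begin{theorem}\label{t.sing}
Let $\Lambda$ be a compact invariant set of a $C^1$ vector field, with the weak specification property. Suppose that $\Lambda$ contains a hyperbolic singularity $\sigma$ and that $\Lambda\ne\{\sigma\}$. Then $\Lambda$ contains a homoclinic orbit of $\sigma$, and both $W^s(\sigma)$ and $W^u(\sigma)$ have dimension at least two. In particular $\dim M\ge4$.
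\end{theorem}

\section{The Dynamics Near an Orbit}

In this section and the next, $X$ is a nonsingular $C^1$ vector field with a center bundle $E^c$. The letter $C$ denotes constants that depend only on $X$ and on the splitting.

We use on $N$ a continuous norm for which $E$, $E^c$ and $F$ are orthogonal. The pair $(G,G')$ stands for either $(E,E^c\oplus F)$ or $(E\oplus E^c,F)$. After multiplying $X$ by a constant, we may assume that
\[
\|\psi_t|G_x\|\le10^{-4}\,m(\psi_t|G'_x)\qquad\text{for all }t\ge1.
\]
If $H$ is a sum of some of the three bundles, write $v_H$ for the component of $v$ in $H$. Define the cones
\[
\CC(H)=\{v:|v-v_H|\le|v_H|/10\},\qquad \CC'(H)=\{v:|v-v_H|\le|v_H|/2\}.
\]

The image by $\exp_x$ of a small ball in $N_x$ is a section transverse to the flow. For $z$ near $x$, let $\pi_x(z)\in N_x$ be its projection to this section along the flow. Let $P^t_x$ be the holonomy along the orbits, from $N_x$ to $N_{X_t(x)}$. Thus
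\[
\exp\big(P^t_xv\big)=X_{\theta(v,t)}(\exp_xv),
\]
where $\theta$ is continuous and $\theta(0,t)=t$. We call $\theta(v,t)-t$ the \emph{lag} of $v$.

For $|t|\le2$ the maps $P^t_x$ are defined on balls of uniform radius. Their derivatives are equicontinuous and equal to $\psi_t$ at the origin. If $X$ is $C^2$, their second derivatives are uniformly bounded.

We say that $v$ \emph{follows $x$ at scale $\eps$} on an interval containing $0$ if $|P^t_xv|\le\eps$ on that interval. A point $z$ follows $x$ if $\pi_x(z)$ does. If $z$ $\eps$-shadows $x$, then it follows $x$ forward at scale $C\eps$. If the flow is expansive and $\eps$ is small, then only $v=0$ follows $x$ at scale $\eps$ on all of $\R$.

\begin{lemma}\label{l.cones}
The following holds if $\eps_0$ is small. Let $v,v'$ follow $x$ at scale $\eps_0$ on an interval, and let $d_t=P^t_xv-P^t_xv'$ for $t$ in that interval.
\begin{enumerate}
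\item If $d_s\notin\CC(G)$, then $d_t\in\CC(G')$ for $t\ge s+1$. Hence, if $d_t\in\CC'(G)$, then $d_s\in\CC(G)$ for $s\le t-1$.
\item If $d_t\in\CC'(G')$, then $|d_{t+1}|\ge\frac12m(\psi_1|G')|d_t|$. If $d_t,d_{t+1}\in\CC(G)$, then $|d_{t+1}|\le2\|\psi_1|G\|\,|d_t|$. Here $\psi_1$ is taken at $X_t(x)$.
\item Suppose that the three points $\exp_xv$, $\exp_xv'$ and $z$ follow $x$ at scale $\eps\le\eps_0$. Then the first two follow $z$ at scale $C\eps$. If $d_t\in\CC(H)$, then their difference in the corresponding section along the orbit of $z$ lies in $\CC'(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items hold with room to spare for the linear maps $\psi_t$, $1\le t\le2$. They persist because $P^t_x$ is $C^1$-close to $\psi_t$ on a small ball, and the first one is then iterated. The third item holds because the holonomy between two nearby sections is $C^1$-close to the identity, in any local trivialization of $N$, and the splitting is continuous.
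\end{proof}

We fix such an $\eps_0$. In the expansive case we take it much smaller than the expansivity constant. Define
\[
W^E(x)=\{v\in N_x:\ |P^t_xv|\le\eps_0\ \text{ and }\ P^t_xv\in\CC(E)\ \text{ for all }t\ge0\}.
\]
Define $W^F(x)$ in the same way, using $F$ and negative times. These sets are compact, and the conditions defining them are closed in $(x,v)$.

\begin{lemma}\label{l.graph}
The difference of two points of $W^E(x)$ lies in $\CC(E)$. The difference of two points of $W^F(x)$ lies in $\CC(F)$.
\end{lemma}

\begin{proof}
Suppose that $v,v'\in W^E(x)$ and $v-v'\notin\CC(E)$. Then $d_n$ is a nonzero vector of $\CC(E^c\oplus F)$ for all $n\ge1$. By Lemma \ref{l.cones}(2), the quotient $|d_n|/(|P^n_xv|+|P^n_xv'|)$ tends to infinity, which is impossible. The second statement is the first one for $-X$.
\end{proof}

A \emph{center arc} is a $C^1$ arc $J$ in a small ball of $N_x$ such that $\exp_xJ$ is tangent to the invariant plane field $\R X\oplus E^c$. By Peano's theorem there is a center arc through the origin; we do not need uniqueness. Holonomies send center arcs to center arcs. Reducing $\eps_0$, we may assume that the tangent vectors of center arcs in the $\eps_0$-ball make an angle less than $1/100$ with $E^c_x$. We write $|J|$ for the length of $J$.

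\begin{definition}
The bundle $E^c$ is \emph{forward stable} if for every $\eps>0$ there is $\delta>0$ such that, for every $x$ and every center arc $J\subset N_x$ through the origin with $|J|\le\delta$, we have $|P^t_xJ|\le\eps$ for all $t\ge0$. It is \emph{backward stable} if it is forward stable for $-X$.
\end{definition}

These properties do not depend on the parametrization of the orbits. They cannot both hold if the flow is expansive. They cannot both hold either if there is a hyperbolic periodic orbit, since small center arcs through it are expanded in one direction of time.

\section{Consequences of the Weak Specification Property}

We first show that an instability of $E^c$ produces orbits which are followed by very few points.

\begin{lemma}\label{l.thin}
Suppose that $E^c$ is not forward stable. There are $\eps_1>0$ and points $w_m\to w$ with the following property. If, along a subsequence, $v_m$ follows $w_m$ forward at scale $\eps_1$ and $v_m\to v$, then $v\in W^E(w)$.
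\end{lemma}

\begin{proof}
There are $\eps>0$, as small as we wish, and center arcs whose lengths tend to zero and whose images reach length $\eps$. For each arc, consider the first time at which this happens. Let $w_m$ be the point of the arc which is then sent to the midpoint. We may assume that $w_m\to w$.

In the sections along the orbit of $w_m$ we get a center arc through the origin, with endpoints $p_m^\pm\to0$, and a time $t_m\to\infty$. The endpoints follow $w_m$ at scale $C\eps\le\eps_0$ on $[0,t_m]$. For $t\in[t_m-1,t_m]$, their images have norm at least $\eps/C$ and lie on opposite sides of the origin. Orient $E^c$ along the orbit of $w_m$, and put
\[
d^\pm_t=P^t_{w_m}v_m-P^t_{w_m}p_m^\pm.
\]
Take $\eps_1$ much smaller than $\eps/C$. Then, for $t\in[t_m-1,t_m]$, the vectors $d_t^+$ and $d_t^-$ lie in $\CC(E^c)$ and their $E^c$-components have opposite signs. By Lemma \ref{l.cones}(1), $d_t^\pm\in\CC(E\oplus E^c)$ for all $t\le t_m$.

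Suppose that $v\notin W^E(w)$. Then $P^{t_0}_wv\notin\CC(E)$ for some $t_0\ge0$. For large $m$ we also have $d^\pm_{t_0}\notin\CC(E)$, and so $d^\pm_t\in\CC(E^c\oplus F)$ for $t\ge t_0+1$. Now
\[
\CC(E\oplus E^c)\cap\CC(E^c\oplus F)\subset\CC'(E^c).
\]
Hence the $E^c$-component of $d^\pm_t$ does not vanish on $[t_0+1,t_m]$. Therefore $d^+_{t_0+1}$ and $d^-_{t_0+1}$ lie in opposite halves of $\CC'(E^c)$. But both converge to the nonzero vector $P^{t_0+1}_wv$, a contradiction.
\end{proof}

With specification, one such orbit gives a small set that shadows every point of $M$.

\begin{lemma}\label{l.cand}
Suppose that $X$ has the weak specification property and that $E^c$ is not backward stable. For every small $\eps>0$ there are $x\in M$, $K\ge1$ and compact sets $Z_1,\dots,Z_n\subset M$, with $\pi_x(Z_i)\subset W^F(x)$, such that:
\begin{enumerate}
\item every $y\in M$ is $\eps$-shadowed by $X_K(z)$ for some $z\in Z=Z_1\cup\dots\cup Z_n$;
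\item two points of the same $Z_i$ follow each other at scale $C\eps_0$ on $(-\infty,K]$;
\item if $z,z'\in Z_i$ and $X_K(z),X_K(z')$ are within $2\eps$ of a point $y$, then
\[
\pi_y(X_K(z))-\pi_y(X_K(z'))\in\CC'(F),
\]
and this vector vanishes if and only if $\pi_x(z)=\pi_x(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_m\to x$ and $\eps_1$ be given by Lemma \ref{l.thin} for $-X$. Assume that $C\eps\le\eps_1$, and let $K$ be given by specification. Put
\[
Z=\{z:\ d(z,x)\le\eps,\ \pi_x(z)\in W^F(x)\}.
\]
Given $y$, apply specification to the pair $x_m,y$ with gap $K$. By Lemma \ref{l.thin}, any limit of the resulting points lies in $Z$. This proves (1).

Cover $W^F(x)$ by finitely many compact sets of diameter less than $\eta$, and let the $Z_i$ be their preimages in $Z$. If $\eta$ is small compared with $K$, two points of $Z_i$ follow each other on $[0,K+1]$ at a scale as small as we wish. For negative times they both follow $x$. This gives (2). Their difference in $N_x$ lies in $\CC(F)$ by Lemma \ref{l.graph}. Items (1) and (3) of Lemma \ref{l.cones} carry it to $\CC'(F)$ at $y$. Since holonomies are injective, (3) follows.
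\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stable}]
Suppose that $E^c$ is neither forward nor backward stable. Take $w_m\to w$ and $\eps_1$ from Lemma \ref{l.thin}. Apply Lemma \ref{l.cand} with $\eps$ much smaller than $\eps_1$. Say that $z\in Z$ is \emph{attached} to $y$ if $X_K(z)$ $\eps$-shadows $y$ and $\pi_y(X_K(z))\in W^E(y)$. This is a closed relation.

We claim that every $y$ has an attached point. Fix $\kappa\in(0,\eps)$ and a gap $K'$ which is allowed by specification at scale $\kappa$. There are points $y_m$, with $d(y_m,y)\le\kappa$, such that $X_{K'}(y_m)$ $\kappa$-shadows $w_m$. Choose $z_m\in Z$ such that $X_K(z_m)$ $\eps$-shadows $y_m$. Pass to limits $y^*$ and $z^*$.

Both $X_{K'}(y_m)$ and $X_{K+K'}(z_m)$ $2\eps$-shadow $w_m$. So, by Lemma \ref{l.thin}, the projections of $X_{K'}(y^*)$ and $X_{K+K'}(z^*)$ to $N_w$ lie in $W^E(w)$. Their difference lies in $\CC(E)$ by Lemma \ref{l.graph}. Lemma \ref{l.cones} then gives
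\[
P^t_{y^*}\,\pi_{y^*}(X_K(z^*))\in\CC(E)\qquad\text{for }0\le t\le K'-1.
\]
Letting $\kappa\to0$ and $K'\to\infty$, we obtain the claim.

Fix $y_0\in M$ and let $S$ be the closed ball of radius $\eps$ in $N_{y_0}$. Consider the compact sets
\[
R_i=\{(\pi_x(z),u):\ z\in Z_i,\ u\in S,\ z\text{ is attached to }\exp_{y_0}u\}.
\]
Their projections to $S$ cover $S$. Hence, for some $i$, the projection of $R_i$ has nonempty interior.

This projection is injective. Indeed, let $z,z'\in Z_i$ be attached to the same point $y$. The vector in Lemma \ref{l.cand}(3) lies in $\CC'(F)$, and it lies in $\CC(E)$ by Lemma \ref{l.graph}. So it is zero, and $\pi_x(z)=\pi_x(z')$.

The map $(v,u)\mapsto(v_F,u_E)$ is also injective on $R_i$. By Lemma \ref{l.graph}, $v_F$ determines $v$. Let $(v,u),(v,u')\in R_i$, and let $z$ be a point of $Z_i$ that gives the first pair. The point that gives the second pair lies on the same local orbit. By Lemma \ref{l.cones}, the projections of $\exp_{y_0}u$ and $\exp_{y_0}u'$ to the section at $X_K(z)$ lie in $W^E(X_K(z))$. Hence $u-u'\in\CC'(E)$, and so $u_E$ determines $u$.

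We have obtained a continuous injection of an open subset of $N_{y_0}$ into a vector space of dimension $\dim E+\dim F=\dim N_{y_0}-1$. This contradicts the invariance of domain.
\end{proof}

The next proposition is the place where the absence of reparametrization is essential. Call $y$ a \emph{weak point} if
\[
\inf_{t\ge0}\|\psi_t|E^c_y\|>0.
\]
If $E^c$ is not uniformly contracted, then weak points exist. Otherwise every point would have a time at which this norm is less than $1/2$, and compactness would give uniform contraction. Being a weak point does not depend on the parametrization.

\begin{proposition}\label{p.lag}
Suppose that $X$ has the weak specification property, and that $E^c$ is forward stable but not backward stable. There are $\delta,B>0$ with the following property. Let $J\subset N_y$ be a center arc through the origin with $|J|\le\delta$. If $y$ is a weak point, or if the flow is expansive, then
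\[
|\theta(v,t)-t|\le B\qquad\text{for all }v\in J\text{ and }t\ge0.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.cand} with a small $\eps$. By forward stability, choose $\delta$ so that all points of $J$ follow $y$ forward at scale $\eps/C$.

For $v\in J$, choose $z(v)\in Z$ such that $X_K(z(v))$ $\eps$-shadows $\exp_yv$. Put $u(v)=\pi_y(X_K(z(v)))$. Then $u(v)$ follows $y$ forward at scale $C\eps$. At time $\theta(v,t)$ the orbit of $\exp_yv$ is on the section at $X_t(y)$, and the orbit of $X_K(z(v))$ is within $\eps$ of it. Therefore
\begin{equation}\label{e.lag}
|\theta(v,t)-\theta(u(v),t)|\le C\eps\qquad\text{for all }t\ge0.
\end{equation}

We claim that $u(v)=u(v')$ whenever $z(v)$ and $z(v')$ belong to the same $Z_i$. Suppose first that the flow is expansive. The two points follow each other up to time $K$ by Lemma \ref{l.cand}(2), and afterwards both follow $y$. So they lie on the same local orbit.

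Suppose now that $y$ is a weak point. The vector $d_0=u(v)-u(v')$ lies in $\CC'(F)$ by Lemma \ref{l.cand}(3). By Lemma \ref{l.cones} and domination,
\[
|d_k|\ge2^k\,\|\psi_k|E^c_y\|\,|d_0|\qquad\text{for all integers }k\ge0.
\]
Since $d_k$ is bounded, $d_0=0$. This proves the claim.

Thus $u(v)$ takes at most $n$ values. Fix $t$. By \eqref{e.lag}, the connected set $\{\theta(v,t):v\in J\}$ is covered by $n$ intervals of length $2C\eps$. It contains $\theta(0,t)=t$. So we can take $B=2nC\eps$.
\end{proof}

\section{Center Cycles and Time Changes}

From now on $X$ is $C^2$ and $E^c$ is oriented. Let $\alpha$ be the one-form with kernel $N$ such that $\alpha(X)=1$. The first lemma is Sullivan's duality \cite{Su} in our setting.

\begin{lemma}\label{l.sullivan}
There is no center cycle if and only if some $C^1$ one-form $\omega$ satisfies $d\omega(X,e)>0$ everywhere. In that case, the functions $\omega(X)$ given by all such forms make up a nonempty open cone $\TT$ in $C^1(M)$.
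\end{lemma}

\begin{proof}
Such a form clearly excludes cycles. Conversely, suppose that the subspace $\{d\omega(X,e)\}$ of $C^0(M)$ contains no positive function. By the Hahn--Banach theorem it is annihilated by a nonzero positive measure, which is a center cycle.

If $\tau$ is $C^1$-close to $\omega(X)$, then $\omega'=\omega+(\tau-\omega(X))\alpha$ is $C^1$-close to $\omega$, and $\omega'(X)=\tau$. So $\TT$ is open.
\end{proof}

We will use the following consequence of Smirnov's decomposition theorems \cite{Sm}. Let $\nu$ be a finite vector measure on a Euclidean space, whose divergence is a finite measure. Then there is a finite measure $Q$ on oriented Lipschitz curves of length at most one such that $\nu$ is the $Q$-integral of their tangent measures, and $|\nu|$ is the $Q$-integral of their arclength measures. In particular, almost every curve is tangent to the direction of $\nu$.

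\begin{proposition}\label{p.acyclic}
If $X$ is expansive and has the weak specification property, then there is no center cycle.
\end{proposition}

\begin{proof}
By Theorem \ref{t.stable}, and reversing time if necessary, $E^c$ is forward stable. By expansiveness it is not backward stable. Moreover $|P^t_yJ|\to0$ as $t\to+\infty$, for every short center arc $J$ through the origin. Otherwise a limit of images of its endpoints would give a nonzero vector that follows an orbit for all times.

Write $\psi_te=a_t\cdot e\circ X_t$, with $a_t>0$. Let $\gamma$ be a short curve in $M$ tangent to $e$, and let $J$ be its projection to the section at its initial point $y$. By Proposition \ref{p.lag}, each point of $X_t(\gamma)$ is within bounded flow time of the corresponding point of $\exp(P^t_yJ)$. Hence $\int_\gamma a_t\,ds$ is at most a constant times $|P^t_yJ|$. Cutting into short pieces, we obtain
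\begin{equation}\label{e.shrink}
\sup_{\gamma,\ t\ge0}\int_\gamma a_t\,ds<\infty,\qquad\lim_{t\to+\infty}\int_\gamma a_t\,ds=0,
\end{equation}
for the curves $\gamma$ tangent to $e$ of length at most one.

Suppose that $\mu$ is a center cycle. For a two-form $\beta$, put $T(\beta)=\int\beta(X,e)\,d\mu$. If $\beta$ is $C^1$, then $T(d\,i_X\beta)=0$ by definition, and $T(i_Xd\beta)=0$ by antisymmetry. By Cartan's formula, $T(X_t^*\beta)=T(\beta)$ for all $t$. Approximating a continuous form with $\beta(X,e)=1$, we get
\begin{equation}\label{e.mass}
\int a_t\,d\mu=\mu(M)\qquad\text{for all }t.
\end{equation}
Next, apply the definition of a cycle to $\omega=h\alpha$, where $h$ is a smooth function. This gives
\[
\int dh(e)\,d\mu=\int h\,d\alpha(X,e)\,d\mu.
\]
So, after embedding $M$ isometrically in a Euclidean space, the divergence of $e\mu$ is a finite measure. Smirnov's theorem gives
\[
\int a_t\,d\mu=\int\Big(\int_\gamma a_t\,ds\Big)dQ(\gamma).
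\]
By \eqref{e.shrink} and dominated convergence this tends to zero, which contradicts \eqref{e.mass}.
\end{proof}

The following is the classical distortion argument of Denjoy and Schwartz \cite{Sc}. It needs no regularity of $E^c$.

\begin{lemma}\label{l.denjoy}
Let $y$ be a weak point. Let $J\subset N_y$ be a nontrivial center arc through the origin which follows $y$ forward at a small scale. Then $\int_0^\infty|P^t_yJ|\,dt=\infty$.
\end{lemma}

\begin{proof}
Otherwise the numbers $\ell_k=|P^k_yJ|$, for integers $k\ge0$, are summable. Put $\lambda_k=\|\psi_1|E^c_{X_k(y)}\|$. Take a unit vector tangent to $J$, and let $c_k$ be the size of the $E^c$-component of its image by $DP^k_y$. This image lies in $\CC(E^c)$.

Since $X$ is $C^2$, the derivative of $P^1_{X_k(y)}$ on $P^k_yJ$ differs from $\psi_1$ by at most $C\ell_k$. As $\psi_1$ preserves the splitting, $c_{k+1}\ge(\lambda_k-C\ell_k)c_k$. Therefore
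\[
c_k\ge c_0\,\|\psi_k|E^c_y\|\,\exp\Big(-C\sum_{j\ge0}\ell_j\Big).
\]
This is bounded away from zero, uniformly in $k$ and along $J$. So $\ell_k$ does not tend to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume that some $C^2$ time change of $X$ has the weak specification property, since otherwise there is nothing to prove. By Theorem \ref{t.stable}, and reversing time if necessary, $E^c$ is forward stable. Under either (a) or (b), it is not backward stable.

There is no center cycle. In case (b) this is assumed. In case (a) it follows from Proposition \ref{p.acyclic}, applied to the time change. Let $\TT$ be the cone of Lemma \ref{l.sullivan}.

Suppose that both $X/\rho$ and $X/\rho'$ have the weak specification property. Exchanging them if necessary, assume that $\rho'-\rho=\omega(X)$, where $d\omega(X,e)>0$. Since $E^c$ is not uniformly contracted, there is a weak point $y$. Take a short center arc $J\subset N_y$, going in the positive direction from the origin to a point $v\neq0$.

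For $T>0$, let $\Gamma_0$ and $\Gamma_v$ be the pieces of orbit that go from $y$ and from $\exp_yv$ to the section at $X_T(y)$. Let $dt$ denote the time of $X$. The lags of $v$ for the two time changes are
\[
\int_{\Gamma_v}\rho\,dt-\int_{\Gamma_0}\rho\,dt
\qquad\text{and}\qquad
\int_{\Gamma_v}\rho'\,dt-\int_{\Gamma_0}\rho'\,dt.
\]
By Proposition \ref{p.lag}, both are bounded independently of $T$. So is their difference, which equals $\int_{\Gamma_v}\omega-\int_{\Gamma_0}\omega$.

Consider the $C^1$ strip
\[
A_T:[0,T]\times J\to M,\qquad A_T(t,u)=\exp\big(P^t_yu\big).
\]
Its boundary consists of $\Gamma_0$, $\Gamma_v$ and two short arcs. By Stokes' theorem, $\int A_T^*d\omega$ is bounded independently of $T$.

On the other hand, $\partial_tA_T$ is a multiple of $X$ by a factor close to one. The vector $\partial_uA_T$ lies in $\R X\oplus E^c$, and its component along $e$ is positive and comparable to its norm. Hence there is $c>0$ such that
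\[
\int A_T^*d\omega\ \ge\ c\int_0^T|P^t_yJ|\,dt.
\]
The right-hand side is unbounded by Lemma \ref{l.denjoy}. This contradiction finishes the proof.
\end{proof}

\section{Singularities}

\begin{proof}[Proof of Theorem \ref{t.sing}]
Fix $y_0\in\Lambda\setminus\{\sigma\}$. Take $\eps>0$ with $d(y_0,\sigma)>10\eps$, and so small that half-orbits staying within $2\eps$ of $\sigma$ lie in its local invariant manifolds. Let $K$ be given by specification. Applying the property to the pair $\sigma,y$, we see that every $y\in\Lambda$ is $\eps$-shadowed by a point of $X_K(W^u_{loc}(\sigma))\cap\Lambda$.

Applying it to the pair $y_0,\sigma$, we get a point $y$ within $\eps$ of $y_0$ such that $X_K(y)$ $\eps$-shadows $\sigma$. The point of $W^u(\sigma)\cap\Lambda$ which shadows $y$ is different from $\sigma$ and lies in $W^s(\sigma)$. So $\Lambda$ contains a homoclinic orbit.

For each $j\ge1$, specification gives a point which stays within $\eps$ of $\sigma$ during the time $2jK$ and, a time $K$ later, is within $\eps$ of $y_0$. Applying specification again, we obtain $y_j\in\Lambda$ such that:
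\begin{itemize}
\item $d(y_j,y_0)\le\eps$;
\item $d(X_t(y_j),\sigma)\le2\eps$ for $K\le t\le(2j+1)K$;
\item $d(X_{(2j+2)K}(y_j),y_0)\le2\eps$.
\end{itemize}
For $i<j$, the orbits of $y_i$ and $y_j$ are more than $6\eps$ apart at time $(2i+2)K$.

Let $z_j\in X_K(W^u_{loc}(\sigma))$ $\eps$-shadow $y_j$. Then $d(z_j,\sigma)\ge\eps$. If $\dim W^u(\sigma)\le1$, all the points $z_j$ lie in the union of two compact pieces of orbit. So there are $i<j$ with $z_j=X_s(z_i)$ and $|s|\sup|X|\le\eps$. Then $y_i$ $3\eps$-shadows $y_j$, a contradiction. Hence $\dim W^u(\sigma)\ge2$. Reversing time, $\dim W^s(\sigma)\ge2$.
\end{proof}

The invariant manifolds of a singularity cannot be transverse along a homoclinic orbit. So a Kupka--Smale vector field with the weak specification property has no singularities. A $C^1$ version of this remark appears in \cite{ASS}.

\section{Proofs for the Robust and the Generic Cases}

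\begin{proof}[Proof of Theorem \ref{t.robust}]
If $X$ had a singularity, a $C^r$-small perturbation would make it hyperbolic. A further perturbation would make the vector field Kupka--Smale \cite{PM}, and the singularity would persist. This contradicts the remark above.

Suppose that an admissible center bundle is not hyperbolic. The cone $\TT$ of Theorem \ref{t.main} is $C^1$-open, so it contains a $C^\infty$ function $\tau$. For small $s>0$, the vector field $X/(1+s\tau)$ is $C^r$-close to $X$. So both have the weak specification property, which contradicts Theorem \ref{t.main}.

If $X$ is admissible, each $E_j$ is therefore uniformly contracted or uniformly expanded, and $X$ is Anosov. Topological mixing follows at once from the definition of specification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.generic}]
Let $\SP\subset\XX^r(M)$ be the set of vector fields with the weak specification property. For fixed $\eps$ and $K$, the condition in the definition is closed. So $\SP$ is a Borel set, and there is an open set $\mathcal O$ whose symmetric difference $\mathcal D$ with $\SP$ is meagre.

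Let $(\tau_j)$ be a sequence of $C^\infty$ functions which is dense in $C^1(M)$. For rational $s>0$ with $s\sup|\tau_j|<1$, the map $h_{j,s}(X)=X/(1+s\tau_j)$ is a homeomorphism of $\XX^r(M)$. Let $\SR$ be the set of Kupka--Smale vector fields which lie neither in $\mathcal D$ nor in any of the sets $h_{j,s}^{-1}(\mathcal D)$. This set is residual.

Let $X\in\SR\cap\SP$. It has no singularities, and it belongs to $\mathcal O$. For each $j$ and all small rational $s>0$, we have $h_{j,s}(X)\in\mathcal O\setminus\mathcal D\subset\SP$. If $X$ had a non-hyperbolic admissible center bundle, some $\tau_j$ would lie in the cone $\TT$. This contradicts Theorem \ref{t.main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.char}]
The set $\mathcal A$ of positive functions $\rho\in C^r(M)$ such that $X/\rho\in\SP$ is a Borel set. If it is not meagre, then it is residual in some open set. So it meets all its small translates, and $\mathcal A-\mathcal A$ is a neighborhood of zero in $C^r(M)$. Such a neighborhood meets every nonempty open cone of $C^1(M)$. By Theorem \ref{t.main} all the bundles $E_j$ are hyperbolic, so $X$ is Anosov. It is transitive because one of its time changes is mixing.

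Conversely, let $X$ be a transitive Anosov flow and fix two periodic orbits. For a residual set of functions $\rho$, the ratio of their periods for $X/\rho$ is irrational. Then $X/\rho$ is not a suspension with constant roof. So it is topologically mixing \cite{Pl}, and it has the specification property \cite{Bo}.
\end{proof}

\section{Further Remarks}

Since only time changes are used, the robust result also holds for incompressible flows, which are discussed at the end of \cite{ASS}.

\begin{theorem}
Let $2\le r\le\infty$, and let $X$ be an admissible divergence-free $C^r$ vector field. If all divergence-free vector fields $C^r$-close to $X$ have the weak specification property, then $X$ generates a topologically mixing Anosov flow.
\end{theorem}

\begin{proof}
Let $\tau$ be a $C^\infty$ function. The flow of $X/(1+s\tau)$ preserves the volume with density $1+s\tau$. By Moser's theorem \cite{Mo}, there are diffeomorphisms $g_s$ which send this volume to a multiple of the original one, and which tend to the identity in the $C^\infty$ topology as $s\to0$. The image of $X/(1+s\tau)$ by $g_s$ is divergence-free and $C^r$-close to $X$. Hence $X/(1+s\tau)$ has the weak specification property for small $s$. We conclude as in the proof of Theorem \ref{t.robust}.
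\end{proof}

Theorem \ref{t.main} has no counterpart in discrete time. For a homeomorphism, specification is invariant under conjugacy. So every diffeomorphism conjugate to a mixing Anosov diffeomorphism has it, whether it is hyperbolic or not. For a flow, the lag retains quantitative information about the contraction of center arcs.

Finally, the proof shows which cases the Question of the introduction still contains. The orientation prevents cancellations in the integral of $d\omega$. For a center bundle of higher dimension such cancellations are caused by rotations, and we do not know how to avoid them. For an oriented non-hyperbolic center bundle of a $C^r$-generic flow with specification, two possibilities remain: the bundle is stable in both directions of time, or it has a center cycle. Neither can occur for an expansive flow.

\end{document}
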